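# The diagonals of complex matrices with prescribed singular values and determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every order, the diagonals of the complex matrices with prescribed singular values and prescribed determinant. Equivalently, we determine the diagonals of $UAV$ with $U,V\in SU(n)$. The answer adds one explicit phase inequality to Thompson's inequalities. It solves Thompson's diagonal torus problem, gives the sharp replacement for his 1994 conjecture, and describes the diagonals of $SU(n)$. The same theorem holds for skew-symmetric matrices with prescribed Pfaffian and for the compact group $E_6$ acting on $\mathbb C^{27}$.

## 1. Introduction

Let $s_1\ge\dots\ge s_n\ge0$, let $d\in\mathbb C^n$, and let $r_1\ge\dots\ge r_n$ be the moduli of the $d_j$.

### Previous results

Thompson [9] and Sing [8] proved that a complex matrix with singular values $s$ and diagonal $d$ exists if and only if

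$$\sum_{j\le k}r_j\le\sum_{j\le k}s_j\quad(1\le k\le n),\tag{K}$$

$$\sum_{j<n}r_j-r_n\le\sum_{j<n}s_j-s_n.\tag{T}$$

Thompson [9] also solved the problem for real matrices with prescribed determinant. Earlier, Horn [2] had found the diagonals of $U(n)$, $O(n)$ and $SO(n)$. For complex matrices with prescribed determinant, the following partial results are known.

- Thompson [10] asked when the diagonals of $UAV$, with $U,V\in SU(n)$, cover the torus $\mathcal T(r)=\{d:|d_j|=r_j\}$. He showed that it suffices to have (K) and
$$\sum_{j\le n}r_j\le\sum_{j<n}s_j-s_n.\tag{U}$$
He conjectured that (U) is necessary, and proved this for $n=2$.
- Luan and Tam [5] proved the conjecture for $n=3$ and gave a counterexample for $n=4$.
- On $SU(n)$, the range of the trace was found by Kaiser [3], and the range of the diagonal product by Miller [7].
- The action is not polar, so Kostant's convexity theorem does not apply. Its extension by Mendes [6] gives only an inclusion in a convex hull.

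I know of no earlier description of the set of diagonals for general $n$, even for $SU(n)$.

### New results

Suppose that $n\ge2$, that $s_n,r_n>0$, and that (K) holds. Put $m=\min(s_n,r_n)$ and $M=\max(s_n,r_n)$. For $0\le t\le m$ define

$$e_j(t)=\sqrt{s_j^2-t^2}-\sqrt{r_j^2-t^2}\quad(j<n),$$

$$W(t)=\max_{1\le k\le n}\sum_{k\le j<n}e_j(t),\qquad Y(t)=\sqrt{M^2-t^2}-W(t).$$

Empty sums are zero. For $0\le\beta\le\pi$ define

$$N(\beta)=m\cos\beta-Y(m\sin\beta),\qquad P(\beta)=\beta+\int_0^{m\sin\beta}\frac{Y'(t)}{t}\,dt,$$

and put

$$\Phi(s,r)=\max\{P(\beta):N(\beta)=0\}.$$

The functions $N$ and $P$ are continuous. Formula (7) below evaluates $P$ as a finite sum of arcsines.

If (K) and (T) hold and (U) fails, then $s_n,r_n>0$ automatically. Also $W(0)=\sum_{j<n}(s_j-r_j)$, so $N(0)\ge0>N(\pi)$. Hence $\Phi$ is defined in this case.

**Theorem A.** *Let $n\ge2$ and $|\delta|=s_1\cdots s_n$. A complex matrix with singular values $s$, determinant $\delta$ and diagonal $d$ exists if and only if (K) and (T) hold, and either (U) holds or*

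$$\left|\operatorname{Arg}\frac{\delta}{d_1\cdots d_n}\right|\le\Phi(s,r).$$

Here $\operatorname{Arg}$ takes values in $(-\pi,\pi]$.

**Corollary B (the torus problem).** *Let $n\ge2$ and let $A$ have singular values $s$. The diagonals of its $SU(n)\times SU(n)$ orbit cover $\mathcal T(r)$ if and only if (K) and (T) hold, and either (U) holds or $\Phi(s,r)\ge\pi$. Coverage implies*

$$\sum_j r_j\le\sum_j s_j-\kappa_ns_n,\qquad \kappa_n=(n-1)\Bigl(1-\cos\frac{\pi}{n-1}\Bigr),$$

*and $\kappa_n$ is the best possible constant for every $n$.*

Thompson's conjecture is this inequality with the constant $2$. We have $\kappa_2=\kappa_3=2$, but $\kappa_n<2$ for all $n\ge4$.

**Corollary C (diagonals of $SU(n)$).** *Let $n\ge2$ and let $d$ be the diagonal of a unitary matrix, that is, $r_1\le1$ and $\sum_{j<n}r_j-r_n\le n-2$. If $\sum r_j\le n-2$, then $d$ is the diagonal of a matrix in $SU(n)$. Otherwise there is a complex reflection*

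$$R=I+(e^{i\alpha}-1)vv^*,\qquad \|v\|=1,\quad 0\le\alpha\le\pi,$$

*with $|R_{jj}|=r_j$ for all $j$. For any such $R$, the vector $d$ is the diagonal of a matrix in $SU(n)$ if and only if*

$$|\operatorname{Arg}(d_1\cdots d_n)|\le\alpha-\sum_j\operatorname{Arg}R_{jj}.$$

Theorem D in Section 8 extends Theorem A to skew-symmetric matrices and to $E_6$.

**Examples.** The counterexample of [5] has $s=(100,1,1,1)$ and $r_j=25.3$. There the formula gives $\Phi\approx3.41>\pi$. The function $N$ can have several zeros: for $s=(6.9,1,1,1)$ and $r=(2,2,2,2)$, its signs at $0,\pi/2,2\pi/3,\pi$ are $+,-,+,-$.

**Method.** We first show that "is a diagonal of" is a transitive relation. We then show that extreme phases are attained by direct sums of matrices $X+i\tau I$ with $X$ real symmetric, and we compute these sums. The proof of Theorem A uses two outside results. One is the Thompson–Sing theorem. The other is the Schur–Horn theorem [2]: the diagonals of the Hermitian matrices with spectrum $\xi$, and also of the real symmetric ones, are exactly the vectors majorized by $\xi$.

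## 2. Transitivity

For $z\in\mathbb C^n$ let

$$\mathcal O(z)=\{U\operatorname{Diag}(z)V:U,V\in SU(n)\}.$$

By the singular value decomposition, this is the set of matrices with singular values $|z_j|$ and determinant $\prod z_j$. Let $\mathcal D(z)$ be the compact set of their diagonals, and write $d\preceq z$ if $d\in\mathcal D(z)$.

Write $z\sim z'$ if the two vectors have the same product and the same moduli up to order. Permutation similarities and diagonal matrices in $SU(n)$ show that the relation $d\preceq z$ depends only on the $\sim$-classes of $d$ and $z$.

**Lemma 1.** *For $n=2$, we have $d\preceq z$ if and only if*

$$2|z_1z_2-d_1d_2|\le\|z\|^2-\|d\|^2.\tag{1}$$

*In particular, $\preceq$ is transitive for $n=2$.*

*Proof.* A matrix with diagonal $d$ and off-diagonal entries $b,c$ lies in $\mathcal O(z)$ exactly when $bc=d_1d_2-z_1z_2$ and $|b|^2+|c|^2=\|z\|^2-\|d\|^2$. These equations are solvable exactly when (1) holds. Transitivity follows from the triangle inequality. ∎

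A *move* replaces two coordinates $(d_j,d_k)$ of a vector by a pair $(d_j',d_k')\preceq(d_j,d_k)$.

**Lemma 2.**

(a) *$\mathcal D(z)$ is closed under moves.*

(b) *If $d\preceq w$, there are vectors $d^{(\nu)}\to w'\sim w$ such that $d$ is obtained from each $d^{(\nu)}$ by finitely many moves.*

(c) *The relation $\preceq$ is transitive.*

*Proof.* (a) Let $A\in\mathcal O(z)$ have diagonal $d$. By transitivity in order two, $(d_j',d_k')$ is a diagonal in the $SU(2)\times SU(2)$ orbit of the $\{j,k\}$ principal block of $A$. Acting on these two rows and columns does not change the other diagonal entries.

(b) We use the Jacobi–Kogbetliantz iteration [4]. Start with $A\in\mathcal O(w)$ having diagonal $d$. Choose $j<k$ maximizing $|a_{jk}|^2+|a_{kj}|^2$, and diagonalize that block by $SU(2)\times SU(2)$. The old diagonal is obtained from the new one by a move. The squared norm of the off-diagonal part is multiplied by at most $1-\binom n2^{-1}$. On iterating, a subsequence converges to a diagonal matrix in $\mathcal O(w)$.

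(c) Let $d\preceq w\preceq z$, and take $d^{(\nu)}$ and $w'$ from (b). Choose $B\in\mathcal O(z)$ with diagonal $w'$, and put $B_\nu=B+\operatorname{Diag}(d^{(\nu)}-w')$. By (a), there are $U_\nu,V_\nu\in SU(n)$ such that $U_\nu B_\nu V_\nu$ has diagonal $d$. Since $B_\nu\to B$, compactness gives $d\preceq z$. ∎

Let $\mathbb T$ be the unit circle. For nonnegative vectors $s,r$ put

$$\Pi(s,r)=\{\omega\in\mathbb T:\ r\preceq(\omega s_1,s_2,\dots,s_n)\}.$$

Multiplying rows by unit scalars reduces Theorem A to the computation of $\Pi(s,r)$. This set is invariant under complex conjugation. If it is nonempty and $s$ or $r$ has a zero entry, it equals $\mathbb T$. Lemma 2(c) gives

$$\Pi(s,p)\,\Pi(p,r)\subset\Pi(s,r).\tag{2}$$

## 3. Staircases

Let $s$ and $r$ be positive and decreasing. A *staircase from $s$ to $r$* is a pair of vectors

$$z_j=\xi_j+i\tau_j,\qquad w_j=x_j+i\tau_j,\qquad |z_j|=s_j,\quad |w_j|=r_j,$$

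with real $\xi_j,x_j,\tau_j$, such that:

- **(S1)** $0\le\tau_1\le\dots\le\tau_n$, and $\xi_j,x_j\ge0$ for $j<n$.
- **(S2)** The sums $E_k=\sum_{j\le k}(\xi_j-x_j)$ are nonnegative, and $E_k=0$ if $k=n$ or $\tau_k<\tau_{k+1}$.

Its *angle* is

$$\Theta=\sum_j(\arg z_j-\arg w_j),$$

with all arguments in $[0,\pi]$. A *step* is a maximal interval of indices on which $\tau_j$ is constant.

**Lemma 3.** *The angle of a staircase satisfies $\Theta\ge0$, and $e^{i\phi}\in\Pi(s,r)$ whenever $|\phi|\le\Theta$.*

*Proof.* Put $z(u)=(1-u)z+uw$ for $0\le u\le1$. By (S1), its real parts satisfy

$$\xi_1(u)\ge\dots\ge\xi_{n-1}(u)\ge|\xi_n(u)|.\tag{3}$$

Let $u\le v$. By (S2), on each step $\xi(v)$ is majorized by $\xi(u)$. The Schur–Horn theorem gives a direct sum of matrices $X+i\tau I$, with $X$ real symmetric, that has eigenvalues $z(u)$ and diagonal $z(v)$. This matrix is normal, so $z(v)\preceq z(u)$.

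Suppose some $z(u)$ has a zero entry. Then all $\tau_j=0$ and $\xi_n<0<x_n$, so $\Theta=\pi$. Taking $p=|z(u)|$ in (2) gives $\Pi(s,r)=\mathbb T$.

Otherwise the function $\theta(u)=\sum_j(\arg z_j-\arg z_j(u))$ is smooth, and

$$\theta'(u)=-\sum_j\tau_j(\xi_j-x_j)\,|z_j(u)|^{-2}.$$

By (3), $|z_j(u)|^{-2}$ increases with $j$ on each step. Summation by parts and (S2) give $\theta'\ge0$. Hence $\Theta=\theta(1)\ge0$.

With $p=|z(u)|$ we have $e^{i\theta(u)}\in\Pi(s,p)$ and $e^{i(\Theta-\theta(u))}\in\Pi(p,r)$. Conjugating the second number and applying (2) gives $e^{i(2\theta(u)-\Theta)}\in\Pi(s,r)$. As $u$ runs over $[0,1]$, the number $2\theta(u)-\Theta$ covers $[-\Theta,\Theta]$. ∎

## 4. Boundary points come from staircases

**Lemma 4.** *Let $z$ and $d$ have nonzero entries, with decreasingly ordered moduli $s$ and $r$. Suppose that $d$ is a boundary point of $\mathcal D(z)$ in $\mathbb C^n$, and that (K) is strict for all $k<n$. Then some staircase from $s$ to $r$ has angle*

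$$\Theta\equiv\pm\operatorname{Arg}\frac{z_1\cdots z_n}{d_1\cdots d_n}\pmod{2\pi}.$$

*Proof.* Take points outside $\mathcal D(z)$ tending to $d$, and nearest points to them in $\mathcal D(z)$. The nearest points also tend to $d$ and eventually satisfy the hypotheses. A limit of staircases is a staircase when the limiting moduli are positive, and the angles converge. So we may assume that $d$ is a point of $\mathcal D(z)$ nearest to $d+c$, for some $c\ne0$.

Multiplying the coordinates of $c,d,z$ by the same unit scalars and permuting them, we arrange that $c_1\ge\dots\ge c_n\ge0$. Every smooth curve $d(u)\in\mathcal D(z)$, $u\ge0$, with $d(0)=d$ then satisfies

$$\operatorname{Re}\sum_jc_jd_j'(0)\le0.\tag{4}$$

*Step 1: block structure.* Let $A\in\mathcal O(z)$ have diagonal $d$, and put $C=\operatorname{Diag}(c)$. Apply (4) to the diagonals of $e^{\pm uX}A$ and $Ae^{\pm uX}$, for $X\in\mathfrak{su}(n)$. It follows that the skew-Hermitian parts of $AC$ and $CA$ are scalar. The two matrices have the same diagonal, so both parts equal $i\lambda I$ for one real $\lambda$. After complex conjugation, assume $\lambda\ge0$.

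For $j\ne k$ this says that $c_ka_{jk}=c_j\bar a_{kj}$ and $c_ja_{jk}=c_k\bar a_{kj}$. Hence $a_{jk}=0$ if $c_j\ne c_k$. So $A$ is block diagonal, with one block for each value of $c_j$. A block with $c_j>0$ is a Hermitian matrix plus $i(\lambda/c_j)I$. If $c_n=0$, then $\lambda=0$.

Replacing $z$ by an equivalent vector, write $A=U\operatorname{Diag}(z)V$, where $U,V$ are block diagonal with special unitary blocks, and $V=U^*$ on the blocks with $c_j>0$. Then $VCU=C$. For both $y=d$ and $y=z$ we have $\operatorname{Im}(c_jy_j)=\lambda$ for all $j$.

*Step 2: inequalities for pairs.* Let $y$ be $d$ or $z$. We claim that every smooth curve $y(u)\preceq y$ with $y(0)=y$ satisfies $\operatorname{Re}\sum c_jy_j'(0)\le0$.

For $y=d$ this follows from (4) and transitivity. For $y=z$, let $d(u)$ be the diagonal of $U\operatorname{Diag}(y(u))V$. Then $d(u)\preceq y(u)\preceq z$, so (4) applies. Moreover $\sum c_jd_j(u)=\sum c_jy_j(u)$, because $VCU=C$. This proves the claim.

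Fix $j\ne k$ and $\zeta\in\mathbb T$. Keep the other coordinates fixed and put

$$y_j(u)=(1-u)y_j+u\bar\zeta y_k,\qquad y_k(u)=(1-u)y_k+u\zeta y_j\qquad(0\le u\le1).$$

This is a move, since both sides of (1) equal $2u(1-u)|\zeta y_j-y_k|^2$. Applying the claim and maximizing over $\zeta$ gives

$$|c_ky_j+c_j\bar y_k|\le c_jy_j+c_k\bar y_k,$$

where the right side is real by Step 1. It is therefore nonnegative, and we may square. Thus

$$c_j\operatorname{Re}y_j+c_k\operatorname{Re}y_k\ge0,\qquad (c_j^2-c_k^2)(|y_j|^2-|y_k|^2)\ge0.\tag{5}$$

*Step 3: ordering.* In each block with $c_j>0$, order the entries of $y$ by decreasing real part. In a block with $c_j=0$, order them by decreasing modulus. By (5), $|y_j|$ then decreases both within blocks and from block to block. Hence $|d_j|=r_j$ and $|z_j|=s_j$.

Let $j<n$ and $c_j>0$. If $c_j=c_n$, then $\operatorname{Re}y_j\ge\operatorname{Re}y_n$. If $c_j>c_n$, then $|c_jy_j|>|c_ny_n|$, and so $|c_j\operatorname{Re}y_j|>|c_n\operatorname{Re}y_n|$. In both cases the first inequality in (5) gives $\operatorname{Re}y_j\ge0$.

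Suppose exactly $k<n$ of the $c_j$ are positive. Then $\lambda=0$, so $d_j=r_j$ and $z_j=s_j$ for $j\le k$. Taking traces of the blocks gives equality in (K) at $k$, a contradiction.

So all $c_j$ are positive, and the numbers $\tau_j=\lambda/c_j$ increase. This proves (S1) for the pair $(z,d)$. The Schur–Horn theorem, applied to each block, gives (S2). ∎

## 5. Computing the staircases

In this section $n\ge2$, the vectors $s,r$ are positive, and (K) holds. Put

$$e_n(t)=\sqrt{m^2-t^2}-\sqrt{M^2-t^2}.$$

**Lemma 5.** *Let $I\subset\{1,\dots,n\}$ be an interval and let $t_0\in[0,m]$.*

(a) *If all initial sums of $(e_j(t))_{j\in I}$ are nonnegative at $t=t_0$, they are nonnegative for $0\le t\le t_0$.*

(b) *If all final sums are nonpositive at $t=t_0$, they are nonpositive for $t_0\le t\le m$.*

*Proof.* By continuity assume $t<m$. Let $f(y)=\sqrt{y^2+t_0^2-t^2}$. Then $e_j(t)=\mu_je_j(t_0)$ for all $j\le n$, where

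$$\mu_j=\int_0^1f'\Bigl(u\sqrt{s_j^2-t_0^2}+(1-u)\sqrt{r_j^2-t_0^2}\Bigr)\,du\ge0.$$

The argument of $f'$ decreases with $j$. If $t<t_0$, then $f$ is convex and $\mu_j$ decreases with $j$. If $t>t_0$, then $f$ is concave and $\mu_j$ increases with $j$. Summation by parts proves both statements. ∎

**Lemma 6.** *The angles of the staircases from $s$ to $r$ are exactly the numbers $P(\beta)$ with $N(\beta)=0$.*

*Proof.* Fix $h\in[0,m]$. Call a sequence $0\le\tau_1\le\dots\le\tau_n=h$ *admissible* if $E_k=\sum_{j\le k}e_j(\tau_j)\ge0$ for all $k<n$, with equality whenever $\tau_k<\tau_{k+1}$.

*Admissible sequences exist.* Let $t_1$ be the largest $t\in[0,h]$ at which all initial sums of $(e_j(t))_{j<n}$ are nonnegative. It exists by (K). If $t_1=h$, take all $\tau_j=h$. Otherwise some initial sum, say the $k$-th, vanishes at $t_1$. Put $\tau_1=\dots=\tau_k=t_1$ and repeat with the indices $k<j<n$. Their initial sums are nonnegative at $t_1$, so the next value is at least $t_1$.

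*Every admissible sequence satisfies*

$$W(t)=\sum_{j<n,\ \tau_j\ge t}e_j(t)\qquad(0\le t\le h).\tag{6}$$

To see this, split $\{1,\dots,n-1\}$ into maximal intervals on which $\tau_j$ has a constant value $\tau$. If $\tau\ge t$, the initial sums of $e_j(t)$ on that interval are nonnegative, by Lemma 5(a). If $\tau<t$, the sum of $e_j(\tau)$ over the interval is zero. The final sums are then nonpositive at $\tau$, and hence at $t$ by Lemma 5(b). So the maximum defining $W(t)$ is attained by the sum in (6).

It follows that $W(h)=E_{n-1}$. Also, $Y$ is given on finitely many intervals by sums of square roots, so $Y'(t)/t$ is integrable. Since

$$\int_0^\tau\frac1t\,\frac{d}{dt}\sqrt{\rho^2-t^2}\,dt=-\arcsin\frac\tau\rho,$$

we obtain, for $h=m\sin\beta$,

$$P(\beta)=\beta-\arcsin\frac hM+\sum_{j<n}\Bigl(\arcsin\frac{\tau_j}{s_j}-\arcsin\frac{\tau_j}{r_j}\Bigr).\tag{7}$$

*The last coordinate.* A staircase with $\tau_n=h$ consists of an admissible sequence and two points $z_n,w_n$. These have imaginary part $h$ and moduli $s_n,r_n$, and they satisfy $x_n-\xi_n=W(h)\ge0$.

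The reflection $(z_n,w_n)\mapsto(-\bar w_n,-\bar z_n)$ exchanges the two moduli. It preserves $x_n-\xi_n$ and $\arg z_n-\arg w_n$. Up to this reflection we have $x_n\ge|\xi_n|$, which means that

$$z_n=me^{i\beta},\qquad w_n=\sqrt{M^2-h^2}+ih,\qquad h=m\sin\beta.$$

Conversely, for every $\beta\in[0,\pi]$, this pair or its reflection has moduli $(s_n,r_n)$. The condition $x_n-\xi_n=W(h)$ is the equation $N(\beta)=0$, and the angle of the staircase is (7). ∎

Boundary points alone do not decide when $\Pi(s,r)$ is the whole circle. For that we need the following monotonicity.

**Lemma 7.** *Suppose (U) fails for $r$. Let $\tilde r$ be obtained from $r$ by increasing $r_1$. If some staircase from $s$ to $\tilde r$ has angle $\tilde\Theta$, then some staircase from $s$ to $r$ has angle at least $\tilde\Theta$.*

*Proof.* By Lemma 3 and the Thompson–Sing theorem, $\tilde r$ satisfies (K). Mark the functions attached to $\tilde r$ with a tilde. The numbers $m,M$ are unchanged. With $\varepsilon(t)=\sqrt{\tilde r_1^2-t^2}-\sqrt{r_1^2-t^2}$ we have

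$$0\le\tilde Y(t)-Y(t)\le\varepsilon(t),\qquad \tilde Y(0)-Y(0)=\varepsilon(0).\tag{8}$$

For $0<\beta<\pi$ put $h=m\sin\beta$ and $G(\beta)=P(\beta)+N(\beta)/h$. Since $Y(t)-Y(0)=O(t^2)$, integration by parts gives

$$G(\beta)=\beta+\cot\beta-\frac{Y(0)}h+\int_0^h\frac{Y(t)-Y(0)}{t^2}\,dt.$$

Differentiating,

$$G'(\beta)=-\frac{\cos\beta}{m\sin^2\beta}\,N(\beta).\tag{9}$$

By (8),

$$\tilde G(\beta)-G(\beta)\le-\frac{\varepsilon(0)}h+\int_0^h\frac{\varepsilon(t)-\varepsilon(0)}{t^2}\,dt=-\int_{r_1}^{\tilde r_1}\frac{\sqrt{\rho^2-h^2}}{h\rho}\,d\rho\le0.\tag{10}$$

The equality is checked by differentiating in $\tilde r_1$.

By Lemma 6, $\tilde\Theta=\tilde P(\beta_0)$ for some zero $\beta_0$ of $\tilde N$. We have $N(\beta_0)\ge0$ by (8), and $N(\pi)<0$ because (U) fails. Let $\beta_1$ be the first zero of $N$ in $[\beta_0,\pi)$, so that $N\ge0$ on $[\beta_0,\beta_1]$. By Lemma 6 it suffices to prove $P(\beta_1)\ge\tilde P(\beta_0)$.

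If $\beta_0=0$, then $\tilde P(\beta_0)=0$, while $P(\beta_1)\ge0$ by Lemma 3. Otherwise let $\gamma$ be the point of $[\beta_0,\beta_1]$ nearest to $\pi/2$.

If $\gamma>\beta_0$, then $\gamma\le\pi/2$. On $[0,\pi/2]$ we have

$$\tilde N(\beta)=\max_{1\le k\le n}\sum_{j=k}^n\tilde e_j(m\sin\beta).$$

Lemma 5(b) therefore gives $\tilde N\le0$ on $[\beta_0,\gamma]$. By (9), $\tilde G$ increases there.

If $\gamma<\beta_1$, then $\gamma\ge\pi/2$. By (9), $G$ increases on $[\gamma,\beta_1]$. Together with (10), this gives

$$\tilde P(\beta_0)=\tilde G(\beta_0)\le\tilde G(\gamma)\le G(\gamma)\le G(\beta_1)=P(\beta_1).\qquad∎$$

## 6. Proof of Theorem A

Conditions (K) and (T) are necessary, so assume them.

Suppose (U) holds, and put $p=(s_1,\dots,s_{n-2},s_{n-1}-s_n,0)$. The pairs $(s,p)$ and $(p,r)$ both satisfy (K) and (T). Since $p$ has a zero entry, $\Pi(s,p)=\Pi(p,r)=\mathbb T$. By (2), $\Pi(s,r)=\mathbb T$. This recovers Thompson's result in [10].

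Suppose (U) fails. By Lemmas 3 and 6, $\Pi(s,r)$ contains $e^{i\phi}$ for all $|\phi|\le\Phi$. By Lemma 6, the converse follows from this claim.

**Claim.** *Let $s,r$ be positive and let (U) fail. If $e^{i\phi}\in\Pi(s,r)$ and $|\phi|\le\pi$, then some staircase from $s$ to $r$ has angle at least $|\phi|$.*

We use induction on $n$. For $n=1$ we have $r=s$ and $\phi=0$, and $z=w=s$ is a staircase.

Let $n\ge2$ and $z=(e^{i\phi}s_1,s_2,\dots,s_n)$. Take the largest $\tilde r_1\ge r_1$ for which $\tilde r=(\tilde r_1,r_2,\dots,r_n)$ lies in $\mathcal D(z)$. Then $\tilde r$ is a boundary point of $\mathcal D(z)$. By Lemma 7, it suffices to find a staircase from $s$ to $\tilde r$ with angle at least $|\phi|$.

Suppose (K) is strict for $\tilde r$ at every $k<n$. Lemma 4 gives a staircase with $\Theta\equiv\pm\phi\pmod{2\pi}$. Since $\Theta\ge0$ and $|\phi|\le\pi$, we have $\Theta\ge|\phi|$.

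Otherwise equality holds at some $k<n$. Let $A\in\mathcal O(z)$ have diagonal $\tilde r$. By (K), $A$ maximizes $\operatorname{Re}\operatorname{Tr}(CA)$ on $\mathcal O(z)$ for $C=I_k\oplus0$. So (4) holds, and Step 1 of Lemma 4 gives $A=A_1\oplus A_2$ with $A_1$ Hermitian of order $k$.

The moduli of the eigenvalues of $A_1$ form a sub-multiset of $s$, and $\operatorname{Tr}A_1=s_1+\dots+s_k$. So these eigenvalues are $s_1,\dots,s_k$. Hence $A_2$ has singular values $(s_j)_{j>k}$, diagonal $(r_j)_{j>k}$, and determinant of argument $\phi$. Condition (U) fails for these tails, since it fails for $\tilde r$.

By induction the tails have a staircase of angle at least $|\phi|$. Prepending the real entries $s_j$ and $\tilde r_j$, for $j\le k$, gives a staircase from $s$ to $\tilde r$ with the same angle. This proves the claim and Theorem A. ∎

## 7. Proofs of the corollaries

**Proof of Corollary B.** Coverage is equivalent to $\Pi(s,r)=\mathbb T$, so the criterion follows from Theorem A.

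For the inequality we extend the eigenvalue argument used in [5] for $n=3$. We may assume $s_n>0$. Coverage gives a matrix with diagonal $r$, singular values $s$ and negative determinant. Write its eigenvalues as $\rho_je^{i\theta_j}$ with $|\theta_j|\le\pi$. Since $\rho_j\ge s_n$ and $\sum\rho_j\le\sum s_j$,

$$\sum s_j-\sum r_j\ge s_n\sum(1-\cos\theta_j).$$

Some $n-1$ of the numbers $|\theta_j|$ have sum at least $\pi$. This is clear if one of them equals $\pi$. Otherwise, $\sum\theta_j$ is an odd multiple of $\pi$, and the $\theta_j$ are neither all positive nor all negative, because the trace is real.

Decrease these $n-1$ numbers until their sum is $\pi$. Replacing two of them by their mean does not increase $\sum(1-\cos\theta_j)$, since $\cos a+\cos b\le2\cos\frac{a+b}2$ for $0\le a+b\le\pi$. Repeated averaging gives the lower bound $\kappa_n$.

For $n=2,3$, the constant is attained at $s=(1,\dots,1)$ and $r_j=(n-2)/n$. For $n\ge4$, fix $\pi/(n-1)<\theta<\pi/2$ and $L>1$, and put

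$$z=(L+i\sin\theta,\,e^{i\theta},\dots,e^{i\theta}),\qquad w_j=\frac1n\sum_kz_k.$$

This is a staircase with $s_n=1$. As $L\to\infty$ its angle tends to $(n-1)\theta>\pi$, so the torus is covered for large $L$, by Lemma 3. Meanwhile $\sum s_j-\sum r_j\to(n-1)(1-\cos\theta)$. Now let $\theta\downarrow\pi/(n-1)$. ∎

**Proof of Corollary C.** Take $s=(1,\dots,1)$, so that (U) reads $\sum r_j\le n-2$. Suppose it fails. Since $e_j\ge0$ for $j<n$, constant sequences are admissible. By the proof of Lemma 6, $\Phi$ is the angle of a staircase with

$$z=(\zeta,\dots,\zeta,-\bar\zeta),\qquad \zeta=\sqrt{1-h^2}+ih.$$

The proof of Lemma 3 gives a normal matrix with eigenvalues $z$ and diagonal $w$. It has the form $\zeta R$, where $R$ is a complex reflection with $\alpha=\pi-2\arg\zeta$. Thus $|R_{jj}|=r_j$ and $\Phi=\alpha-\sum\operatorname{Arg}R_{jj}$.

It remains to show that this number is the same for every $R$ with $|R_{jj}|=r_j$. Put $q_j=2|v_j|^2\sin(\alpha/2)$. Then

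$$1-r_j^2=\sum_{k\ne j}q_jq_k.$$

If at most two of the $r_j$ are less than $1$, then $\alpha=0$ or $v$ has at most two nonzero entries. In both cases $\alpha-\sum\operatorname{Arg}R_{jj}=0$.

Otherwise any two solutions $q,q'$ have the same support $\{j:r_j<1\}$. Summing over this support,

$$\sum_{j<k}(q_jq_k-q_j'q_k')\log\frac{q_jq_k}{q_j'q_k'}=\sum_j\log\frac{q_j}{q_j'}\sum_{k\ne j}(q_jq_k-q_j'q_k')=0.$$

Each term on the left is nonnegative, so $q_jq_k=q_j'q_k'$ for all $j\ne k$. The support has at least three elements, so $q=q'$. Finally, $q$ determines $\alpha$ and every $R_{jj}$. ∎

## 8. Skew-symmetric matrices and $E_6$

Let $J$ be a simple Euclidean Jordan algebra of rank $n\ge2$ and Peirce multiplicity $a$, with a Jordan frame $f_1,\dots,f_n$; see [1]. The *diagonal* of an element of $J_{\mathbb C}$ is the vector of coefficients of the $f_j$ in its Peirce decomposition. Let $H$ be the closed group generated by the operators $e^{iL(y)}$, where $y\in J$ is traceless and $L(y)$ is multiplication by $y$.

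We use the following standard facts [1, Chapters VIII and X]. The group $H$ is unitary for the trace form, and it preserves the Jordan determinant and the singular values. For $\sum z_jf_j$, these are $\prod z_j$ and the $|z_j|$. The main examples are:

| $J$ | $a$ | Action of $H$ | Determinant |
|---|---|---|---|
| $\mathrm{Herm}_n(\mathbb C)$ | 2 | $SU(n)\times SU(n)$ on $n\times n$ matrices | determinant |
| $\mathrm{Herm}_n(\mathbb H)$ | 4 | $SU(2n)$ on skew-symmetric matrices, by congruence | Pfaffian |
| $\mathrm{Herm}_3(\mathbb O)$ | 8 | compact $E_6$ on $\mathbb C^{27}$ | cubic form |

In the second row, the diagonal of a matrix $B$ is $(b_{12},b_{34},\dots,b_{2n-1,2n})$.

**Theorem D.** *If $a\ge2$, the set $\mathcal D_J(z)$ of diagonals in the $H$-orbit of $\sum z_jf_j$ equals $\mathcal D(z)$. It is therefore described by Theorem A.*

*Proof.* Fix $j\ne k$ and put $f=f_j+f_k$. The rank-two Peirce subalgebra with unit $f$ is $\mathbb Rf\oplus F$, where $F$ is its traceless part and $\dim F=a+1$. For $y,y'\in F$ we have $yy'=\langle y,y'\rangle f$, where $\langle\cdot,\cdot\rangle$ is half the trace form.

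For $y\in F$, the operator $e^{iL(y)}$ fixes the other $f_l$. It acts on the real space $\mathbb Rf\oplus iF$ as a rotation of the plane spanned by $f$ and $iy$. These rotations generate $SO(a+2)$.

Choose an orthonormal basis of this real space beginning with $f$ and $i(f_j-f_k)$. Taking real and imaginary parts identifies its complexification with the real $(a+2)\times2$ matrices $Q$. The top $2\times2$ block $Q_0$ encodes the two diagonal entries, by a formula independent of $J$.

The $SO(a+2)$-orbit of $Q$ is determined by $Q^TQ$. Since $a\ge2$, the top blocks occurring in it are exactly those $Q_0'$ for which $Q^TQ-Q_0'^{\,T}Q_0'$ is positive semidefinite. This has two consequences.

- The off-diagonal part of $Q$ can be made zero.
- $Q_0$ can be replaced by any $Q_0'$ with $Q_0'^{\,T}Q_0'\le Q_0^TQ_0$. If the off-diagonal part is zero, no other top blocks occur.

The relation $Q_0'^{\,T}Q_0'\le Q_0^TQ_0$ does not depend on $J$. Taking $a=2$ shows that it is the relation of Lemma 1. Hence the proofs of Lemma 2(a) and (b) apply to every $J$ with $a\ge2$, with the same moves.

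Equivalent vectors $z\sim z'$ are joined by finitely many moves. So $z'$ is the diagonal of an element in the orbit of $\sum z_jf_j$. Comparing norms shows that this element is $\sum z_j'f_j$. Thus $\mathcal D_J(z')=\mathcal D_J(z)$.

Let $J$ and $J'$ be two such algebras of rank $n$, and let $d\in\mathcal D_J(z)$. Lemma 2(b) in $J$ gives vectors $d^{(\nu)}\to z'\sim z$ from which $d$ is obtained by moves. Lemma 2(a) in $J'$ gives $d\in\mathcal D_{J'}(d^{(\nu)})$. By compactness of the group, $d\in\mathcal D_{J'}(z')=\mathcal D_{J'}(z)$. By symmetry the two sets are equal. Now take $J'=\mathrm{Herm}_n(\mathbb C)$. ∎

**Remark.** The excluded case $a=1$ is that of complex symmetric matrices. There even the moduli obey further inequalities (see [5]), and we do not determine the full set of diagonals. The matrices built in Lemma 3 are symmetric, however. So when (K) and (T) hold, (U) fails and $\Phi\le\pi$, the phase bound in Theorem A is attained by a complex symmetric matrix.
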